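\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of a tunneling formula]
{A Short Proof of the Tunneling Formula for a Singular Harmonic Oscillator with Aharonov--Bohm Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helffer, Kachmar and Nicoleau (2026) determined the exponentially small shift that a Dirichlet wall produces in the highly excited levels of a harmonic oscillator with inverse square potential. We give a short proof of their theorem. The eigenfunction is continued beyond the wall, along a horizontal and a vertical half-line of the complex plane. On both it is close to the same hyperbolic sine, and the formula follows by comparing its behavior at the two ends. No Agmon estimate, trial state or uniform expansion of a special function is needed. The argument also gives an error bound, and a single formula valid from the ground state up to the edge of the Airy transition window.
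\end{abstract}

\maketitle

\section{Introduction}

\subsection{The confined oscillator}
Fix $\nu\geq0$. For $h>0$, let $T_h$ be the Friedrichs extension in $L^2(0,1)$ of
\[
-h^2\frac{d^2}{dx^2}+V_h(x)\,,\qquad V_h(x)=x^2+h^2\,\frac{\nu^2-1/4}{x^2}\,,
\]
initially defined on $C_c^\infty(0,1)$, and let $\lambda_1(h)<\lambda_2(h)<\cdots$ be its eigenvalues. This operator is a radial component of the Dirichlet Laplacian on the unit disk with constant magnetic field $2/h$ and an Aharonov--Bohm flux at the center. The corresponding operator $T_h^\infty$ on the half-line $\R_+$ has the eigenvalues
\[
e_k(h)=(4k+2\nu-2)h\,,\qquad k\geq1\,.
\]
We are interested in the shift $\lambda_k(h)-e_k(h)$ caused by the wall at $x=1$.

\subsection{Low lying levels}
For fixed $k$, the asymptotics of the shift as $h\to0^+$ was obtained by Gannot \cite{Ga}, who treats general single wells and reviews the formal computations in the physics literature. Baur and Weidl \cite{BW} derived it for the disk from the zeros of the Kummer function, and Kachmar and Miranda \cite{KM} treated the Neumann condition.

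\subsection{Tunneling for excited states}
Vanlaere showed that the shift stays exponentially small as long as $e_k(h)\leq\rho^*<1$ (see \cite[\S1.5]{HKN}). Its exact size involves the Agmon distance
\[
S_*(E)=\int_0^1\sqrt{(s^2-E)_+}\,ds\,,\qquad \mathsf S_{k,h}=S_*(e_k(h))\,.
\]
Our purpose is to give a short proof of the following result of Helffer, Kachmar and Nicoleau \cite[Theorem~1.2]{HKN}.

\begin{theorem}[Tunneling formula]\label{thm:main}
Let $0<\rho^*<1$, and let $\ell:(0,1]\to\R_+$ be such that $\ell(h)\to0$ and $\ell(h)/h\to+\infty$ as $h\to0^+$. Denote by $\mathcal J(h)$ the set of integers $k\geq1$ with $\ell(h)\leq e_k(h)\leq\rho^*$. Then
\[
\lambda_k(h)=e_k(h)+\frac{2h}{\pi}\,e^{-2\mathsf S_{k,h}/h}\bigl(1+r_k(h)\bigr)\,,
\qquad
\lim_{h\to0^+}\ \sup_{k\in\mathcal J(h)}|r_k(h)|=0\,.
\]
\end{theorem}

Our proof gives the rate $r_k(h)=\cO(1/k)$.

\subsection{A uniform formula}
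A few additional lines remove both restrictions in the definition of $\mathcal J(h)$. For $\kappa\geq\frac{\nu+1}2$, and for $e_k(h)<1$, put
\begin{equation}\label{eq:G}
G(\kappa)=\frac{2\pi\,\kappa^{2\kappa}e^{-2\kappa}}
{\Gamma\bigl(\kappa+\frac{1-\nu}2\bigr)\,\Gamma\bigl(\kappa+\frac{1+\nu}2\bigr)}\,,
\qquad
\eps_k(h)=\frac{h}{(1-e_k(h))^{3/2}}\,.
\end{equation}
By Stirling's formula, $G(\kappa)=1+\cO(1/\kappa)$. In particular, $G$ is bounded.

\begin{theorem}\label{thm:uniform}
There exists $\eps_0>0$ such that, whenever $e_k(h)<1$ and $\eps_k(h)\leq\eps_0$,
\[
\lambda_k(h)=e_k(h)+\frac{2h}{\pi}\,G\Bigl(k+\frac{\nu-1}2\Bigr)\,e^{-2\mathsf S_{k,h}/h}\bigl(1+\cO(\eps_k(h))\bigr)\,.
\]
Both $\eps_0$ and the implied constant depend only on $\nu$.
\end{theorem}

\begin{corollary}[Semi-excited states]\label{cor:semi}
As $h\to0^+$, uniformly for $1\leq k\leq h^{-1/2}$,
\[
\lambda_k(h)=e_k(h)+\frac{4h^{-2k-\nu+2}}{(k-1)!\,\Gamma(k+\nu)}\,e^{-1/h}\bigl(1+\cO(k^2h)\bigr)\,.
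\]
\end{corollary}

\begin{remark}~
\begin{enumerate}[\rm i)]
\item Corollary~\ref{cor:semi} contains the formula for fixed $k$, as well as \cite[Theorem~1.1]{HKN}, where $k\leq h^{-\gamma}$ with $\gamma<1/2$.
\item Theorem~\ref{thm:uniform} gives an asymptotic equivalent of the shift whenever $1-e_k(h)\gg h^{2/3}$. Near the energy $1$, such an equivalent is obtained in \cite[\S4.4]{HKN} for $4kh=1-th^\delta$, with $0<\delta<2/3$ fixed and $t$ in a compact subset of $(0,+\infty)$. For the full range, an upper bound is given in \cite[Remark~2.6]{HKN}.
\item The transition window $|1-e_k(h)|=\cO(h^{2/3})$ and the energies above it, also studied in \cite{HKN}, are not considered here.
\end{enumerate}
\end{remark}

\subsection{Method and earlier work}
The proof in \cite[\S\S2.1--2.4]{HKN} starts from the eigenfunction on the half-line. It establishes Agmon estimates and a spectral gap, extends the Plancherel--Rotach formula by means of the uniform Airy expansion of Laguerre polynomials, and estimates the derivative of the eigenfunction. A trial state is then built from a second solution, and its error is controlled by the spectral theorem.

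We start instead from the eigenfunction $u$ of $T_h$ and follow it away from the well. Since $u(1)=0$, its WKB form beyond the wall is a hyperbolic sine, that is, a sum of two exponentials with \emph{opposite} coefficients. One exponential dominates as $x\to+\infty$ and the other as $x\to1+i\infty$. In both directions $u$ is known to leading order, so both coefficients are explicit. Writing that they are opposite gives the tunneling formula. Neither the turning point nor the singularity at $x=0$ is ever approached.

The tools are classical. The Liouville--Green transformation and the integral equation along progressive paths are those of Olver \cite[Chapter~6]{Ol}; the estimate we need is proved below. Avoiding a turning point through the complex plane is Zwaan's idea (see \cite[\S3]{BM}), and factors like $G$ go back to Furry \cite{Fu}. The closest earlier arguments are \cite{BW}, which uses the Kummer function for fixed $k$, and \cite[\S4.4]{HKN}, where an equation similar to \eqref{eq:quant} below is deduced from Dunster's uniform Airy expansions \cite{Du}. No result of these papers is used in our proofs.

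\subsection{Organization}
Section~\ref{s2} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{s3} derives Theorem~\ref{thm:uniform}, Corollary~\ref{cor:semi} and the Neumann analogue of Theorem~\ref{thm:main}. From now on we write $e_k,\lambda_k$ for $e_k(h),\lambda_k(h)$. Unless stated otherwise, constants depend only on $\nu$.

\section{Proof of the tunneling formula}\label{s2}

After recalling the Kummer function, we proceed in two stages:
\begin{itemize}
\item we place $\lambda_k$ between $e_k$ and $e_{k+1}$ (Subsection~\ref{ss:loc}),
\item we compare the eigenfunction at the ends of two half-lines (Subsection~\ref{ss:rays}).
\end{itemize}

\subsection{The Kummer function}
At $x=0$, the Friedrichs condition selects the solution that behaves like $x^{\nu+1/2}$ (see \cite{NZ}). Hence an eigenfunction of $T_h$ with eigenvalue $\lambda$ is
\begin{equation}\label{eq:u}
u(x)=x^{-1/2}z^{b/2}e^{-z/2}\,\frac{M(a,b,z)}{\Gamma(b)}\,,\qquad
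z=\frac{x^2}h\,,\quad b=\nu+1\,,\quad \kappa=\frac{\lambda}{4h}\,,\quad a=\frac b2-\kappa\,,
\end{equation}
where $M={}_1F_1$ is the Kummer function. Powers and logarithms take their principal values. Thus $u$ is holomorphic, and solves $h^2u''=(V_h-\lambda)u$, in the half-plane $\Re x>0$.

We only need the leading behavior of $M$ as $|z|\to\infty$ with $a$ and $b$ \emph{fixed} \cite[13.1.4 and 13.1.5]{AS}:
\begin{equation}\label{eq:M}
\frac{M(a,b,z)}{\Gamma(b)}=
\begin{cases}
e^zz^{a-b}\Bigl(\dfrac1{\Gamma(a)}+o(1)\Bigr)&\text{if }|\arg z|\leq\pi/4\,,\\[3mm]
(-z)^{-a}\Bigl(\dfrac1{\Gamma(b-a)}+o(1)\Bigr)&\text{if }|\arg(-z)|\leq\pi/4\,.
\end{cases}
\end{equation}
If $-a\in\{0,1,2,\dots\}$, then $M$ is a polynomial and the first line holds with $1/\Gamma(a)=0$. No uniformity in $a$ will be required.

\subsection{Localization of the eigenvalue}\label{ss:loc}
The next lemma is the usual decoupling at $x=1$, which also appears in \cite[\S4.2]{HKN}.

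\begin{lemma}\label{lem:loc}
If $e_{k+1}\leq1-h^2/4$, then $e_k\leq\lambda_k\leq e_{k+1}$.
\end{lemma}

\begin{proof}
The lower bound follows from the min-max principle, since $C_c^\infty(0,1)\subset C_c^\infty(\R_+)$. For the upper bound, consider the linear combinations $f$ of the first $k+1$ eigenfunctions of $T_h^\infty$ that satisfy $f(1)=0$. They are analytic, so their restrictions to $(0,1)$ form a subspace of dimension at least $k$ in the domain of $T_h$. Integrating by parts on $(1,+\infty)$, we get
\begin{equation}\label{eq:split}
0\geq\langle(T_h^\infty-e_{k+1})f,f\rangle
=\langle(T_h-e_{k+1})f,f\rangle_{L^2(0,1)}
+\int_1^{\infty}\bigl(h^2|f'|^2+(V_h-e_{k+1})|f|^2\bigr)\,dx\,.
\end{equation}
The last integral is non-negative, because $V_h\geq1-h^2/4$ on $[1,+\infty)$. The min-max principle gives $\lambda_k\leq e_{k+1}$.
\end{proof}

\subsection{The eigenfunction beyond the wall}\label{ss:rays}

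\begin{proposition}\label{prop:key}
There exists $\eps_0>0$ such that, if $e_k<1$ and $\eps:=\eps_k(h)\leq\eps_0$, then $\lambda_k-e_k=\cO(h\eps)$ and
\begin{equation}\label{eq:key}
\lambda_k-e_k=\frac{2h}\pi\,G\Bigl(\frac{\lambda_k}{4h}\Bigr)\,e^{-2S_*(\lambda_k)/h}\bigl(1+\cO(\eps)\bigr)\,.
\end{equation}
\end{proposition}

\begin{proof}
Take $\eps_0\leq1/8$. Then $4h\leq(1-e_k)/2$, so $e_{k+1}\leq1-4h$ and Lemma~\ref{lem:loc} applies. Thus $\lambda=\lambda_k$ satisfies
\begin{equation}\label{eq:eta}
\lambda=e_k+4h\eta\,,\qquad 0\leq\eta\leq1\,,\qquad 1-\lambda\geq(1-e_k)/2\,.
\end{equation}
Let $u$ be given by \eqref{eq:u}. In the quadrant $\Re x\geq1$, $\Im x\geq0$, define
\[
p(x)=\sqrt{x^2-\lambda}\,,\qquad \zeta(x)=\frac1h\int_1^xp(y)\,dy\,,\qquad v=p^{1/2}u\,.
\]
This quadrant is bounded by the half-lines
\[
L_+=\{1+t:t\geq0\}\,,\qquad L_-=\{1+it:t\geq0\}\,.
\]
Since $p>0$ on $L_+$ and $\Im p\geq0$ on $L_-$,
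\begin{equation}\label{eq:mono}
\pm\Re\zeta\ \text{ is a non-decreasing function of $t$ on }L_\pm\,.
\end{equation}
We compute in two ways the limit at infinity of the function
\[
m_\pm=e^{\mp\zeta}v\quad\text{on }L_\pm\,.
\]

\medskip\noindent
\emph{Step 1. The exact limits.} In this step $h$ and $\lambda$ are fixed. We have
\[
h\zeta(x)=\frac{xp}2-\frac\lambda2\log\frac{x+p}{\sqrt\lambda}-S_*(\lambda)\,,
\]
and $p=x-\lambda/(2x)+\cO(|x|^{-3})$ as $|x|\to\infty$. In the notation of \eqref{eq:u}, this gives
\[
e^{\zeta}\sim K\,e^{z/2}z^{-\kappa}\,,\qquad\text{where }\ K=\kappa^\kappa e^{-\kappa}\,e^{-S_*(\lambda)/h}\,.
\]
In particular, $e^{\mp\zeta}\to0$ along $L_\pm$. Moreover $v=(1+o(1))\,z^{b/2}e^{-z/2}M(a,b,z)/\Gamma(b)$. On $L_+$ we use the first line of \eqref{eq:M}. On $L_-$, $\arg z$ increases to $\pi$, and we use the second line with $(-z)^{-a}=e^{i\pi a}z^{-a}$. The powers of $z$ cancel because $a+\kappa=b/2$, and we find
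\begin{equation}\label{eq:exact}
m_+(\infty)=\frac1{K\,\Gamma(a)}\,,\qquad m_-(\infty)=\frac{K\,e^{i\pi a}}{\Gamma(b-a)}\,.
\end{equation}

\medskip\noindent
\emph{Step 2. The limits are almost opposite.} With $\frac d{d\zeta}=\frac hp\frac d{dx}$, the equation for $u$ becomes
\[
\frac{d^2v}{d\zeta^2}=v+\frac{h^2R}{p^2}\,v\,,\qquad
R=\frac{\nu^2-1/4}{x^2}-p^{1/2}\bigl(p^{-1/2}\bigr)''
=\frac{\nu^2-1/4}{x^2}-\frac{3x^2+2\lambda}{4(x^2-\lambda)^2}\,.
\]
On $L_\pm$ we have $|x+\sqrt\lambda|\geq|x|\geq\max(1,|x-\sqrt\lambda|)$, hence $|R/p|\leq C|x-\sqrt\lambda|^{-5/2}$. By \eqref{eq:eta},
\begin{equation}\label{eq:R}
h\int_{L_\pm}|R/p|\,|dx|\leq C'h\,(1-\sqrt\lambda)^{-3/2}\leq C_0\,\eps\,.
\end{equation}
Since $v(1)=0$, variation of constants gives
\begin{equation}\label{eq:Duhamel}
v(x)=c\,\sinh\zeta(x)+h\int_1^x\sinh\bigl(\zeta(x)-\zeta(y)\bigr)\,\frac{R(y)}{p(y)}\,v(y)\,dy\,,
\end{equation}
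with the same constant $c=h\,p(1)^{-1/2}u'(1)\neq0$ on both half-lines. Multiplying by $e^{\mp\zeta(x)}$, we obtain on $L_\pm$
\[
\pm m_\pm(x)=c\,\frac{1-e^{\mp2\zeta(x)}}2
+h\int_1^x\frac{1-e^{\mp2(\zeta(x)-\zeta(y))}}2\cdot\frac{R(y)}{p(y)}\,m_\pm(y)\,dy\,.
\]
By \eqref{eq:mono}, the two fractions containing exponentials have modulus at most $1$. Therefore $\sup|m_\pm|\leq|c|+C_0\eps\sup|m_\pm|$, and the supremum is finite by Step~1. If $C_0\eps_0\leq1/2$, it follows that $\sup|m_\pm|\leq2|c|$, so the integral term is bounded by $2C_0\eps|c|$. Letting $x$ tend to infinity, we get
\begin{equation}\label{eq:opposite}
m_\pm(\infty)=\pm\frac c2\,\bigl(1+\cO(\eps)\bigr)\,.
\end{equation}

\medskip\noindent
\emph{Step 3. Comparison.} For $\eps_0$ small, \eqref{eq:exact} and \eqref{eq:opposite} yield
\[
-\frac{e^{-i\pi a}}{\Gamma(a)}=\frac{K^2}{\Gamma(b-a)}\bigl(1+\cO(\eps)\bigr)\,.
\]
We insert $1/\Gamma(a)=\Gamma(1-a)\sin(\pi a)/\pi$ and $a=1-k-\eta$. Since $1-a=\kappa+\frac{1-\nu}2$ and $b-a=\kappa+\frac{1+\nu}2$, the result is
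\begin{equation}\label{eq:quant}
e^{i\pi\eta}\sin(\pi\eta)=\frac12\,G(\kappa)\,e^{-2S_*(\lambda)/h}\bigl(1+\cO(\eps)\bigr)\,.
\end{equation}
The right side is non-zero and has argument $\cO(\eps)$. So $0<\eta<1$, the left side has argument $\pi\eta$, and $\eta=\cO(\eps)$. The left side is then $\pi\eta\,(1+\cO(\eps))$, and multiplying by $4h/\pi$ gives \eqref{eq:key}.
\end{proof}

\subsection{End of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here constants may also depend on $\rho^*$. If $e_k\leq\rho^*$, then $\eps_k(h)=\cO(h)$, so Proposition~\ref{prop:key} applies for small $h$. By \eqref{eq:eta}, $\lambda_k\leq\bar\rho:=(1+\rho^*)/2$. From the definition of $S_*$ and from \eqref{eq:key},
\begin{equation}\label{eq:Holder}
|S_*(\lambda_k)-S_*(e_k)|\leq|\lambda_k-e_k|^{1/2}\leq Ce^{-S_*(\bar\rho)/h}=\cO(h^2)\,.
\end{equation}
We may therefore replace $S_*(\lambda_k)$ by $\mathsf S_{k,h}$ in \eqref{eq:key}. Since $G(\lambda_k/4h)=1+\cO(1/k)$ and $h\leq1/(2k)$, we obtain $r_k(h)=\cO(1/k)$. Finally, $k\in\mathcal J(h)$ implies $1/k\leq(4+2\nu)h/\ell(h)$, which tends to $0$.
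\end{proof}

\section{Complements}\label{s3}

\subsection{The uniform formula}
Put $\kappa_k=e_k/4h=k+\frac{\nu-1}2$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We have to replace $\lambda_k$ by $e_k$ on the right side of \eqref{eq:key}, knowing that $\lambda_k-e_k=\cO(h\eps)$. The function $(\log G)'$ is continuous on $[\frac{\nu+1}2,+\infty)$. It is bounded there, because $\Gamma'(s)/\Gamma(s)=\log s+\cO(1/s)$ as $s\to+\infty$. Hence $G(\lambda_k/4h)=G(\kappa_k)(1+\cO(\eps))$.

It remains to check that $S_*(\lambda_k)-S_*(e_k)=\cO(h\eps)$. If $e_k\leq1/2$, this follows from \eqref{eq:Holder} with $\rho^*=1/2$, since $h\leq\eps$. If $e_k\geq1/2$, it holds because $S_*'(E)=-\frac12\operatorname{arcosh}(E^{-1/2})$ is bounded on $[\frac12,1)$.
\end{proof}

\subsection{Semi-excited states}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
As $E\to0^+$,
\[
S_*(E)=\frac{\sqrt{1-E}}2-\frac E2\log\frac{1+\sqrt{1-E}}{\sqrt E}
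=\frac12-\frac E4+\frac E4\log\frac E4+\cO(E^2)\,.
\]
For $k^2h\leq1$, we take $E=4h\kappa_k=\cO(h^{1/2})$ and find
\[
\kappa_k^{2\kappa_k}e^{-2\kappa_k}\,e^{-2\mathsf S_{k,h}/h}=h^{-2\kappa_k}e^{-1/h}\bigl(1+\cO(k^2h)\bigr)\,.
\]
We insert this in Theorem~\ref{thm:uniform}. There $\eps_k(h)=\cO(h)$, and the denominator of $G(\kappa_k)$ is $(k-1)!\,\Gamma(k+\nu)$.
\end{proof}

\subsection{The Neumann condition}
Let $T_h^N$ be the realization with the Friedrichs condition at $0$ and $u'(1)=0$, and let $\lambda_k^N$ be its eigenvalues. Replacing the hyperbolic sine by a hyperbolic cosine reverses the sign of the shift, in agreement with \cite[\S2.6]{HKN}.

\begin{proposition}
Under the assumptions of Theorem~\ref{thm:main}, uniformly for $k\in\mathcal J(h)$ as $h\to0^+$,
\[
\lambda_k^N=e_k-\frac{2h}\pi\,e^{-2\mathsf S_{k,h}/h}\bigl(1+\cO(1/k)\bigr)\,.
\]
\end{proposition}

\begin{proof}
Constants may depend on $\rho^*$. For small $h$ we have $k\geq2$. The form domain of $T_h$ has codimension one in that of $T_h^N$, so $\lambda_k^N\geq\lambda_{k-1}\geq e_{k-1}$. For $f$ in the span of the first $k$ eigenfunctions of $T_h^\infty$, \eqref{eq:split} holds with $e_k$ in place of $e_{k+1}$ and with the quadratic form of $T_h^N$ in place of that of $T_h$. This gives $\lambda_k^N\leq e_k$. Thus $\lambda:=\lambda_k^N=e_k+4h\eta$ with $-1\leq\eta\leq0$.

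We now follow the proof of Proposition~\ref{prop:key}. Step~1 is unchanged. In Step~2, the condition $u'(1)=0$ means that $dv/d\zeta=\frac h2(1-\lambda)^{-3/2}v$ at $x=1$. The term $c\sinh\zeta$ in \eqref{eq:Duhamel} therefore becomes
\[
c\,\Bigl(\cosh\zeta+\tfrac h2(1-\lambda)^{-3/2}\sinh\zeta\Bigr)\,,\qquad c=v(1)\neq0\,,
\]
and the same estimate gives $m_\pm(\infty)=\frac c2(1+\cO(h))$ for both signs. Hence \eqref{eq:quant} holds with left side $-e^{i\pi\eta}\sin(\pi\eta)$, whose argument is $\pi\eta\in(-\pi,0)$. As before, $\eta=\cO(h)$, and \eqref{eq:key} holds for $\lambda_k^N$ with the opposite sign. We conclude as in Subsection~\ref{ss:end}.
\end{proof}

\end{document}
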